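\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Two, not one]{Two, Not One: Counting the Extrema in the X-State Discord Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quantum discord of a two-qubit X state is found by minimizing a
conditional entropy over one measurement angle $\theta\in[0,\pi/2]$.
Yurischev's unimodality hypothesis asserts that this entropy has at most
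one interior extremum.  We disprove the hypothesis and show that the sharp
bound is two.  Unless the entropy is constant, it has at most one interior
minimum and at most one interior maximum, and they always come in the same
order.  The proof writes its derivative as a Cauchy-type integral of a
piecewise algebraic density that is negative on a single interval.  We
also give a family of states whose optimal angle jumps from $0$ to an
interior value.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Ollivier and Zurek \cite{OZ} defined quantum discord by a minimization
over projective measurements on one half of a bipartite system.  Luo
\cite{Luo} carried out this minimization for Bell-diagonal states of two
qubits.  For the larger class of X states it reduces to a search over one
polar angle $\theta\in[0,\pi/2]$; see \cite{Chen,Huang,JY}.  Ali, Rau, and
Alber \cite{ARA} asserted that an endpoint is always optimal, but states
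with an interior optimum were soon found \cite{LMXW,Chen}.  This raised
the question of how many extrema the function being minimized can have.

On numerical evidence, Yurischev \cite[Appendix]{Y17} conjectured that it
has at most one local extremum in $(0,\pi/2)$.  This is the
\emph{unimodality hypothesis}.  It underlies the description of the
discord in \cite{Y15,Y17}, where an interior optimum can appear only by
bifurcating from an endpoint, so that the phase boundaries are given by
the vanishing of a second derivative.  The same conjecture was made for
the entropy after measurement, which defines the one-way quantum deficit.
For that function Yurischev \cite{Y18} later found two interior extrema
numerically and asked whether there can be more, while the conditional
entropy remained unimodal in all the cases examined.  Our aim is to
determine the shape of the conditional entropy for every X state.

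We use the following notation.  An X state is a density matrix
\begin{equation}\label{eq:state}
  \rho=\begin{pmatrix}
    a&0&0&\rho_{14}\\
    0&b&\rho_{23}&0\\
    0&\overline{\rho_{23}}&c&0\\
    \overline{\rho_{14}}&0&0&d
  \end{pmatrix},
  \qquad
  W=|\rho_{14}|+|\rho_{23}|\leq\sqrt{ad}+\sqrt{bc}.
\end{equation}
Measure the second qubit along an axis with polar angle $\theta$, and put
$z=\cos\theta$, $p=(1+z)/2$, $\bar p=(1-z)/2$.  The best azimuth is the
one that gives the off-diagonal entries of the two unnormalized
conditional states their largest modulus, $W\sqrt{p\bar p}$.  The first of
these states then has trace and determinant
\begin{align}
  L(z)&=\tfrac12(1+sz),\qquad s=a+c-b-d,\label{eq:L}\\
  D(z)&=(ap+b\bar p)(cp+d\bar p)-W^2p\bar p,\label{eq:D}
\end{align}
and the second is obtained by replacing $z$ with $-z$.  Let
$\lambda_+(z)\geq\lambda_-(z)\geq0$ be the roots of
$\lambda^2-L\lambda+D$, and let $\eta(x)=-x\log x$, with natural
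logarithms.  The conditional entropy is
\begin{equation}\label{eq:S}
  S(z)=F(z)+F(-z),
  \qquad
  F=\eta(\lambda_+)+\eta(\lambda_-)-\eta(L).
\end{equation}
The discord equals $H(\rho_2)-H(\rho)+\min_{[0,1]}S$, where $H$ is the von
Neumann entropy and $\rho_2$ is the state of the measured qubit.

Call a function on $[0,1]$ a \emph{zigzag} if there are
$0\leq z_1\leq z_2\leq1$ such that it strictly decreases on $[0,z_1]$,
strictly increases on $[z_1,z_2]$, and strictly decreases on $[z_2,1]$.
Any of these intervals may be a single point.  We prove two results.

\begin{theorem}\label{thm:main}
For every X state, the function $S$ on $[0,1]$ is either constant or a
zigzag.  In the second case it has at most one local minimum and at most
one local maximum in $(0,1)$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
There is a nonempty open set of X states of full rank for which $S$ has
exactly two local extrema in $(0,1)$, one of which is its global minimum.
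In particular, the unimodality hypothesis is false.
\end{theorem}

The proof of Theorem~\ref{thm:main} applies Rolle's theorem twice to an
integral formula for $S'$.  This replaces a transcendental equation by a
question about the sign of an algebraic function, which we answer by
concavity.  The same method bounds the extrema of the entropy after
measurement when $W<|\sqrt{ad}-\sqrt{bc}|$; see
Proposition~\ref{prop:deficit}.  We begin by removing the monotone cases
and stating what is needed in the remaining one.

\section{Reduction to a sign problem}\label{sec:reduction}

If $|s|=1$, then $F$ is a multiple of $L$ and $S$ is constant.  The
exchange $a\leftrightarrow b$, $c\leftrightarrow d$ replaces $F(z)$ with
$F(-z)$.  We may therefore assume that $0\leq s<1$, so that $L>0$ on
$[-1,1]$.

Introduce the projective coordinate $w=z/L(z)$.  Then
\[
  p/L=1+(b+d)w,
  \qquad
  \bar p/L=1-(a+c)w.
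\]
The linear map $(1,w)\mapsto(p/L,\bar p/L)$ has determinant $-1$.  Hence
$D/L^2$ is a polynomial of degree at most two in $w$, whose coefficient of
$w^2$ and discriminant are
\begin{align}
  \kappa&=W^2(a+c)(b+d)-(ad-bc)^2,\label{eq:kappa}\\
  \Delta&=(ad+bc-W^2)^2-4abcd.\label{eq:Delta}
\end{align}
Since $\Delta$ is the product of the two numbers
$(\sqrt{ad}\pm\sqrt{bc})^2-W^2$, it is positive exactly when
$W<|\sqrt{ad}-\sqrt{bc}|$.

The squared length of the conditional Bloch vector is
$q(w)=1-4D/L^2$.  It lies in $[0,1]$ for $|z|\leq1$, and
\begin{equation}\label{eq:psi}
  F=L\cdot\bigl(\log2-\psi(q)\bigr),
  \qquad
  \psi(x)=\sum_{n\geq1}\frac{x^n}{2n(2n-1)}.
\end{equation}
As $\dd w/\dd z=1/(2L^2)$, we obtain, wherever $q<1$,
\begin{equation}\label{eq:F2}
  F''(z)=-\frac{(\psi\circ q)''(w)}{4L(z)^3}.
\end{equation}

Suppose that $\kappa\leq0$, so that $q$ is convex.  If $q$ is constant,
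then so is $S$.  Otherwise $q<1$ for $|z|<1$ and
$(\psi\circ q)''=\psi''q'^2+\psi'q''>0$.  The even function $S$ is then
strictly concave, and it strictly decreases on $[0,1]$.

Suppose that $\kappa>0$.  Completing the square gives
\begin{equation}\label{eq:AU}
  q=A-U(z)^2,
  \qquad
  A=1+\frac{\Delta}{\kappa},
  \qquad
  U(z)=\gamma\Bigl(\frac{z}{L(z)}-w_0\Bigr),
\end{equation}
where $w_0\in\R$ and $\gamma=\pm2\sqrt\kappa$.  Put $g(u)=\psi(A-u^2)$ and
\[
  T(x)=2\psi'(x)=\sum_{n\geq0}\frac{x^n}{2n+1}
      =\frac1{2\sqrt x}\log\frac{1+\sqrt x}{1-\sqrt x}.
\]
Then \eqref{eq:F2} becomes
\begin{equation}\label{eq:Fg}
  F''(z)=-\frac{\kappa\,g''(U(z))}{L(z)^3}.
\end{equation}
With $x=A-u^2$ we have $g'=-uT(x)$ and $g''=-T(x)+2(A-x)T'(x)$, that is,
\begin{equation}\label{eq:g2}
  g''(u)=\sum_{n\geq0}\Bigl(\frac{2n+2}{2n+3}A-1\Bigr)x^n
        =\frac{A\bigl(1-(1-x)T(x)\bigr)-x}{x(1-x)}.
\end{equation}
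If $A\leq1$, then $g''<0$, except at $u=0$ when $A=1$, and $g'$ is
continuous at that point.  Thus $S$ is strictly convex and strictly
increases on $[0,1]$.

These monotone cases are not new in substance.  Sufficient conditions for
an endpoint to be optimal were given in \cite{Chen}.  Up to sign and
normalization, $g$ is the entropy along the steering ellipse, which was
used in \cite{Shi,SS} to optimize over generalized measurements.  What
remains is the case $\kappa>0$, $\Delta>0$.

\begin{proposition}[One-interval proposition]\label{prop:interval}
Let $\kappa>0$ and $\Delta>0$.  There is a continuous function $K$ on
$[1,\infty)$, of at most linear growth, such that
\begin{equation}\label{eq:Sprime}
  S'(z)=-4z\int_1^\infty\frac{\tau K(\tau)}{(\tau^2-z^2)^2}\dd\tau,
  \qquad 0\leq z<1,
\end{equation}
and such that the set $\{K<0\}$ is an interval, possibly empty.
\end{proposition}

We deduce Theorem~\ref{thm:main} from this statement by the classical
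argument for Descartes' rule of signs for an integral kernel; compare
\cite{Karlin}.  Write \eqref{eq:Sprime} as
\begin{equation}\label{eq:J}
  S'(z)=-2zJ(z^2),
  \qquad
  J(y)=\int_1^\infty\frac{K(\sqrt t)}{(t-y)^2}\dd t.
\end{equation}
If $K\geq0$, then $S$ is constant or strictly decreasing.  Otherwise let
$1\leq t_1<t_2\leq\infty$ be the endpoints of the interval on which
$K(\sqrt t)<0$.  The first Rolle step is the identity
\begin{equation}\label{eq:rolle1}
  \frac{\dd}{\dd y}\bigl[(t_1-y)^2J(y)\bigr]=2(t_1-y)J_1(y),
  \qquad
  J_1(y)=\int_1^\infty\frac{(t_1-t)K(\sqrt t)}{(t-y)^3}\dd t.
\end{equation}
If $t_2=\infty$, then $J_1>0$.  If $t_2<\infty$, the second step gives
\begin{equation}\label{eq:rolle2}
  \frac{\dd}{\dd y}\bigl[(t_2-y)^3J_1(y)\bigr]
  =3(t_2-y)^2\int_1^\infty
     \frac{(t_1-t)(t_2-t)K(\sqrt t)}{(t-y)^4}\dd t>0.
\end{equation}
All the integrands are $O(t^{-3/2})$, locally uniformly in $y<1$, which
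justifies the differentiations.

In both cases there is $y_0\in[0,1]$ such that $(t_1-y)^2J(y)$ strictly
decreases on $(0,y_0)$ and strictly increases on $(y_0,1)$.  Hence there
are $0\leq y_1\leq y_2\leq1$ with $J<0$ on $(y_1,y_2)$ and $J>0$ on
$(0,y_1)\cup(y_2,1)$.  By \eqref{eq:J}, $S$ is a zigzag.

The function $K$ is constructed in Section~\ref{sec:cauchy}, and its sign
is determined in Section~\ref{sec:sign}.

\section{A Cauchy integral with an algebraic density}\label{sec:cauchy}

In this section and the next, $\kappa>0$ and $\Delta>0$.  Thus $A>1$, and
we set
\[
  \varepsilon=\sqrt{A-1},
  \qquad
  r(v)=\sqrt{A-v^2}\quad(|v|\leq\sqrt A).
\]
The inequalities $0\leq q\leq1$ say that $\varepsilon\leq|U|\leq\sqrt A$
on $[-1,1]$.  Choose the sign of $\gamma$ so that $U$ is positive there.
Since $U$ is strictly monotone on this interval,
\begin{equation}\label{eq:range}
  \varepsilon<U(z)<\sqrt A\qquad\text{for }|z|<1.
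\end{equation}
Define
\begin{equation}\label{eq:M}
  M(v)=
  \begin{cases}
    -1,&v\leq-\sqrt A,\\
    r(v)-1,&-\sqrt A\leq v\leq-\varepsilon,\\
    \tfrac12\bigl(r(v)-1\bigr),&-\varepsilon\leq v\leq\varepsilon,\\
    0,&v\geq\varepsilon.
  \end{cases}
\end{equation}
This function is bounded and absolutely continuous.  It is negative for
$v<-\varepsilon$, and it is positive and concave for $|v|<\varepsilon$.

The next formula is an analogue of Frenkel's integral formula for the
relative entropy \cite{Frenkel}.  In Frenkel's setting the matrix pencil
is Hermitian, whereas our $\lambda_\pm(z)$ may be nonreal for real $z$
outside $[-1,1]$.  We give a direct proof.

\begin{lemma}\label{lem:cauchy}
For $\varepsilon<u<\sqrt A$,
\begin{equation}\label{eq:cauchy}
  g''(u)=2\int_{-\infty}^{\varepsilon}\frac{M(v)}{(u-v)^3}\dd v.
\end{equation}
\end{lemma}

\begin{proof}
Put $R=r(u)\in(0,1)$ and
\[
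  E(v)=\frac{A-uv+R\,r(v)}{u-v},
  \qquad -\sqrt A\leq v\leq\varepsilon.
\]
This function is positive.  Using $u^2=A-R^2$, $r(\pm\varepsilon)=1$, and
$u^2-\varepsilon^2=1-R^2$, one finds
\[
  \frac{E'(v)}{E(v)}=\frac{R}{r(v)(u-v)},
  \qquad
  E(-\sqrt A)=\sqrt A,
\]
and
\[
  E(\varepsilon)E(-\varepsilon)
  =\frac{(A+R)^2-u^2\varepsilon^2}{1-R^2}
  =A\,\frac{1+R}{1-R}.
\]
Let $m=1$ on $(-\sqrt A,-\varepsilon)$ and $m=\frac12$ on
$(-\varepsilon,\varepsilon)$.  Integrating against $m$ amounts to
averaging the integrals from $-\sqrt A$ to $\varepsilon$ and from
$-\sqrt A$ to $-\varepsilon$.  Therefore
\[
  \int_{-\sqrt A}^{\varepsilon}\frac{m(v)\dd v}{r(v)(u-v)}
  =\frac1{2R}\log\frac{1+R}{1-R}=T(R^2),
  \qquad
  \int_{-\sqrt A}^{\varepsilon}\frac{m(v)\dd v}{r(v)}=\frac\pi2.
\]
Now $u/(u-v)=1+v/(u-v)$ and $M'(v)=-m(v)v/r(v)$, so
\[
  g'(u)=-uT(R^2)
       =-\frac\pi2+\int_{-\infty}^{\varepsilon}\frac{M'(v)}{u-v}\dd v.
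\]
Differentiate in $u$ and integrate by parts.  The boundary terms vanish
because $M$ is bounded and $M(\varepsilon)=0$.
\end{proof}

Regard $L$ as an affine function on $\R$ and $U$ as a M\"obius
transformation of $\R\cup\{\infty\}$.  Set
\begin{equation}\label{eq:NK}
  N(\tau)=|L(\tau)|\,M(U(\tau)),
  \qquad
  K(\tau)=N(\tau)+N(-\tau),
\end{equation}
with $N=0$ at the zero of $L$.  Both functions are continuous and of at
most linear growth.  By \eqref{eq:range} they vanish on $[-1,1]$.

\begin{lemma}\label{lem:density}
Formula \eqref{eq:Sprime} holds with $K$ given by \eqref{eq:NK}.
\end{lemma}

\begin{proof}
Fix $|z|<1$ and substitute $u=U(z)$, $v=U(\tau)$ in \eqref{eq:cauchy}.  We
have $u-v>0$ on the support of $M$, and
\[
  |u-v|=\frac{|\gamma|\,|z-\tau|}{2L(z)\,|L(\tau)|},
  \qquad
  |U'(\tau)|=\frac{|\gamma|}{2L(\tau)^2}.
\]
Since $\gamma^2=4\kappa$, equation \eqref{eq:Fg} turns into
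\begin{equation}\label{eq:FN}
  F''(z)=-2\int_{|\tau|>1}\frac{N(\tau)}{|z-\tau|^3}\dd\tau.
\end{equation}
Adding the same identity at $-z$ gives
\[
  S''(z)=-2\int_1^\infty K(\tau)
     \Bigl(\frac1{(\tau-z)^3}+\frac1{(\tau+z)^3}\Bigr)\dd\tau.
\]
Integration from $0$ to $z$, with $S'(0)=0$, yields \eqref{eq:Sprime}.
\end{proof}

\section{The sign of the density and completion of the proof}
\label{sec:sign}

If $s=0$, then $L$ is constant and $U$ is affine.  As $\tau>0$ grows, one
of the numbers $U(\pm\tau)$ increases and stays above $\varepsilon$, while
the other decreases.  We have $K(\tau)<0$ exactly when the latter is below
$-\varepsilon$, and this happens on a half-line.

From now on let $s>0$.  Write $u_0=U(0)$, $u_\infty=U(\infty)$, and
$\beta=(u_0-u_\infty)/2\neq0$, so that
$U(\tau)=u_\infty+2\beta/(1+s\tau)$.  The increasing change of variable
\[
  \xi=\frac{s\tau-1}{s\tau+1}
\]
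maps $(0,\infty)$ onto $(-1,1)$, and $L(-\tau)=-\xi L(\tau)$.  The points
$u_\pm=U(\pm\tau)$ are
\begin{equation}\label{eq:upm}
  u_+=u_\infty+\beta(1-\xi),
  \qquad
  u_-=u_\infty-\beta\,\frac{1-\xi}{\xi}.
\end{equation}
In particular, $u_+$ and $\xi u_-$ are affine in $\xi$, and
\begin{equation}\label{eq:mean}
  u_++\xi u_-=(1+\xi)u_\infty.
\end{equation}
We have $K(\tau)=L(\tau)k(\xi)$, where
\begin{equation}\label{eq:k}
  k(\xi)=M(u_+)+|\xi|\,M(u_-)
\end{equation}
and the last term is $0$ at $\xi=0$.  It suffices to show that $\{k<0\}$
is a subinterval of $(-1,1)$.

\begin{lemma}\label{lem:far}
If $u_\infty\geq\varepsilon$, then $\{k<0\}$ is an interval.
\end{lemma}

\begin{proof}
The point $u_+$ lies between $u_0$ and $u_\infty$, so $M(u_+)=0$.  Thus
$k<0$ exactly when $\xi\neq0$ and $u_-<-\varepsilon$.  The function $u_-$
is monotone on each of $(-1,0)$ and $(0,1)$.  On one of these intervals,
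determined by the sign of $\beta$, it is greater than $u_\infty$.
\end{proof}

Assume now that $u_\infty<\varepsilon$, so that $\beta>0$ and $u_+$
decreases from $u_0$ to $u_\infty$.  On $(-1,0)$ we have $u_->u_0$, and
hence $M(u_-)=0$.  On $(0,1)$ the function $u_-$ increases from $-\infty$
to $u_\infty$.  If $u_\infty>-\sqrt A$, let $\xi_1\in(0,1)$ be the point
where $u_-=-\sqrt A$; otherwise put $\xi_1=1$.  For $\xi\leq\xi_1$ the
function $k$ coincides with
\begin{equation}\label{eq:k0}
  k_0(\xi)=M(u_+)-\max(\xi,0).
\end{equation}

\begin{lemma}\label{lem:before}
Let $u_\infty<\varepsilon$.  If $k_0(\xi_*)<0$ at some
$\xi_*\in(-1,1)$, then $k_0<0$ on $[\xi_*,1)$.
\end{lemma}

\begin{proof}
Note that $k_0<0$ wherever $u_+<-\varepsilon$.  Let $\bar u=u_0-\beta$ be
the value of $u_+$ at $\xi=0$.  There are three possibilities.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
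\item If $\bar u\leq-\varepsilon$, then $\{k_0<0\}=\{u_+<-\varepsilon\}$,
and the claim follows because $u_+$ decreases.

\item If $|\bar u|<\varepsilon$, then $k_0\geq0$ on $(-1,0]$ and
$k_0(0)>0$.  On the interval $\{\xi\geq0,\ u_+\geq-\varepsilon\}$ the
function $k_0$ is concave, so once negative it stays negative.  To the
right of this interval it is negative.

\item If $\bar u\geq\varepsilon$, then $k_0=0$ on $(-1,0]$.  The left
derivative of $M$ at $\varepsilon$ is $-\varepsilon/2$.  By concavity on
$[-\varepsilon,\varepsilon]$, and because $M\leq0$ elsewhere,
$M(v)\leq\frac\varepsilon2\max(\varepsilon-v,0)$ for all $v$.  Moreover,
\eqref{eq:range} gives $\beta=u_0-\bar u<\sqrt A-\varepsilon$, whence
$\varepsilon\beta<\varepsilon/(\sqrt A+\varepsilon)<1$.  For $\xi>0$ we
have $\varepsilon-u_+\leq\beta\xi$, and therefore $M(u_+)<\xi$.  Thus
$k_0<0$ on $(0,1)$.\qedhere
\end{enumerate}
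\end{proof}

\begin{lemma}[Concavity lemma]\label{lem:after}
Let $-\sqrt A<u_\infty<\varepsilon$.  If $k(\xi_*)\geq0$ at some
$\xi_*\in[\xi_1,1)$, then $k\geq0$ on $[\xi_*,1)$.
\end{lemma}

\begin{proof}
First let $u_\infty\leq-\varepsilon$.  We show that $k<0$ on all of
$[\xi_1,1)$.  There $-\sqrt A\leq u_-<-\varepsilon$, so
$M(u_-)=r(u_-)-1<0$.  If $u_+\geq\varepsilon$, this already gives $k<0$.
Otherwise $u_-<u_+<\varepsilon$ and $M(u_+)\leq r(u_+)-1$.  By
\eqref{eq:mean} and the strict concavity of $r$,
\begin{equation}\label{eq:jensen}
  k\leq r(u_+)+\xi r(u_-)-(1+\xi)
   <(1+\xi)\bigl(r(u_\infty)-1\bigr)\leq0.
\end{equation}

Now let $u_\infty>-\varepsilon$.  Then $u_+>-\varepsilon$, so
$M(u_+)\geq0$ everywhere.  Let $\xi_2\in(\xi_1,1)$ be the point where
$u_-=-\varepsilon$.  Both terms of \eqref{eq:k} are nonnegative on
$[\xi_2,1)$, so we may suppose that $\xi_*<\xi_2$.  At $\xi_*$ the second
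term is negative.  Hence the first is positive, and $u_+<\varepsilon$ at
$\xi_*$.  Consequently,
\[
  k=\tfrac12\bigl(r(u_+)-1\bigr)+\xi r(u_-)-\xi
  \qquad\text{on }[\xi_*,\xi_2].
\]
The function
\begin{equation}\label{eq:geomean}
  \xi r(u_-)=\sqrt{(\sqrt A\,\xi-\xi u_-)(\sqrt A\,\xi+\xi u_-)}
\end{equation}
is the geometric mean of two nonnegative affine functions, and is
therefore concave.  So $k$ is concave on $[\xi_*,\xi_2]$.  It is
nonnegative at both ends, and hence throughout.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:interval} and
Theorem~\ref{thm:main}]
Lemma~\ref{lem:density} gives \eqref{eq:Sprime}.  The sign assertion has
been checked for $s=0$ and, in Lemma~\ref{lem:far}, for
$u_\infty\geq\varepsilon$.  If $u_\infty\leq-\sqrt A$, then $k=k_0$ and
Lemma~\ref{lem:before} applies.

In the remaining case, consider the intersections of $\{k<0\}$ with
$(-1,\xi_1]$ and with $[\xi_1,1)$.  By Lemmas~\ref{lem:before} and
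\ref{lem:after}, each is either empty or an interval containing $\xi_1$.
Their union is therefore an interval.  This proves the proposition.  The
theorem follows by \eqref{eq:J}--\eqref{eq:rolle2}, together with the
monotone cases of Section~\ref{sec:reduction}.
\end{proof}

\section{Sharpness of the bound and a jump of the optimal angle}
\label{sec:sharp}

For $0.01\leq d\leq0.025$, consider the matrix \eqref{eq:state} with
\begin{equation}\label{eq:family}
  \begin{gathered}
  a=0.9,\qquad b=0.1-d,\qquad c=0,\\
  \rho_{14}=\sqrt{(d-0.01)(0.99-d)},\qquad \rho_{23}=0.
  \end{gathered}
\end{equation}
The decimals here are exact.  The product $\mu=bd$ increases from $0.0009$
to $0.001875$, and $ad-W^2=0.0099-\mu>0$.  Thus \eqref{eq:family} is a
state; we write $S_d$ for its conditional entropy.  Substitution gives
\begin{equation}\label{eq:family-data}
  \begin{gathered}
  D=\bar p\,\bigl(\mu\bar p+(0.0099-\mu)p\bigr),\\
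  \kappa=0.09\,(10\mu-0.0099),
  \qquad
  \Delta=(0.0099-\mu)^2.
  \end{gathered}
\end{equation}
At $z=0$ we have $q=0.98^2$ for every $d$.  With
$h(x)=\eta(x)+\eta(1-x)$, the endpoint values are
\begin{equation}\label{eq:ends}
  S_d(0)=h(0.01),
  \qquad
  S_d(1)=0.1\,h(10d).
\end{equation}

\begin{lemma}\label{lem:ends}
For all $d\in[0.01,0.025]$ we have $S_d''(0)<0$.  Moreover, there is
$\delta>0$, independent of $d$, such that $S_d$ strictly decreases on
$[1-\delta,1]$.
\end{lemma}

\begin{proof}
The function $q$ is not constant, since it equals $1$ at $z=1$.  If
$\kappa\leq0$, the first claim was therefore proved in
Section~\ref{sec:reduction}.  If $\kappa>0$, then $\kappa<0.0008$ and
$\Delta>0.008^2$, so $A>1.08$.  At $x=0.98^2=0.9604$ we have
$T(x)=(\log99)/1.96<2.5$ and $(1-x)T(x)<0.1$.  The numerator in
\eqref{eq:g2} exceeds $1.08\cdot0.9-0.9604>0$.  By \eqref{eq:Fg},
$S_d''(0)=2F''(0)<0$.

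Near $z=1$, formula \eqref{eq:family-data} shows that
$\lambda_-(z)=(1-z)\varphi(z,d)$, with $\varphi$ positive and analytic in
both variables.  The functions $\eta(\lambda_+(z))$ and $\eta(L(z))$ are
analytic there.  So is $F(-z)$, by \eqref{eq:psi}, because $D(-1)=\mu>0$.
It follows that
\[
  S_d'(z)=\varphi(1,d)\log(1-z)+O(1)
  \qquad\text{as }z\to1,
\]
uniformly in $d$.  This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $d=0.025$ and write $S=S_d$.  By \eqref{eq:ends},
\begin{equation}\label{eq:compare}
  \begin{aligned}
  S(0)&<0.01\,(1+\log100)<0.0561,\\
  S(1)&=0.1\,\bigl(\log4-\tfrac34\log3\bigr)>0.0562.
  \end{aligned}
\end{equation}
Together with Lemma~\ref{lem:ends}, this provides points $0<z'<z''<1$ such
that
\begin{equation}\label{eq:chain}
  S(z')<S(0)<S(1)<S(z'').
\end{equation}
For each fixed $z$, the value $S(z)$ is continuous in the state.  Hence
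\eqref{eq:chain} holds on a neighborhood of this state in the set of X
states.  The neighborhood contains states of full rank, for instance
mixtures with a small amount of the maximally mixed state.

For any state satisfying \eqref{eq:chain}, Theorem~\ref{thm:main} shows
that $S$ is a zigzag with $0<z_1<z_2<1$.  Its interior extrema are exactly
$z_1$ and $z_2$.  Neither endpoint is a global minimum, so $z_1$ is.
\end{proof}

For these states $\theta=0$ is a strict local minimum, and yet the optimal
angle is interior.  The interior optimum therefore need not be born by a
bifurcation from $\theta=0$.

\begin{proposition}\label{prop:jump}
The optimal angle cannot be chosen continuously along the family
\eqref{eq:family}.  There is $d_*\in(0.01,0.025)$ such that $S_{d_*}$
attains its global minimum both at $z=1$ and at a point of $(0,1)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ends}, every global minimum point of every $S_d$ lies in
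$(0,1-\delta)\cup\{1\}$.  For $d=0.01$ we have $\kappa<0$, so $z=1$ is the
only such point.  For $d=0.025$ it is not such a point, by
\eqref{eq:compare}.  This proves the first assertion.

Let $d_*$ be the largest $d$ for which $z=1$ is a global minimum point;
the set of these $d$ is closed.  As $d$ decreases to $d_*$, the minimum
points of $S_d$ accumulate at a minimum point of $S_{d_*}$ in
$[0,1-\delta]$, and this point cannot be $0$.  In particular $d_*>0.01$.
\end{proof}

The following rounded values, for $d=0.025$, indicate the size of the
effect.  They play no part in the proofs.
\[
  \begin{array}{c|ccccc}
    z&0&0.4&0.6&0.8&1\\ \hline
    100\,S(z)&5.600&5.551&5.505&5.490&5.623
  \end{array}
\]
The minimum is near $z=0.75$.  The maximum is shallow and lies at a
distance of roughly $5\cdot10^{-4}$ from $z=1$, so a numerical scan can
easily miss it.

\section{The entropy after measurement}\label{sec:deficit}

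The one-way quantum deficit is $\min_{[0,1]}\widetilde S-H(\rho)$, where
\begin{equation}\label{eq:Stilde}
  \widetilde S(z)=S(z)+\eta(L(z))+\eta(L(-z))
\end{equation}
is the entropy of the state after measurement.  The additional terms
change the density in a simple way.

\begin{proposition}\label{prop:deficit}
If $W<|\sqrt{ad}-\sqrt{bc}|$, then $\widetilde S$ is either constant or a
zigzag on $[0,1]$.
\end{proposition}

\begin{proof}
If $s=0$, then $\widetilde S-S$ is constant.  Otherwise this difference is
even and strictly concave, which settles the cases $|s|=1$ and
$\kappa\leq0$.  Since $\Delta>0$ by hypothesis, we may assume the setting
of Section~\ref{sec:sign} with $0<s<1$.  Direct integration gives
\[
  (\eta\circ L)''(z)=-\frac{s^2}{4L(z)}
  =-2\int_{-\infty}^{-1/s}\frac{|L(\tau)|}{|z-\tau|^3}\dd\tau.
\]
Comparison with \eqref{eq:FN} shows that $\widetilde S'$ is given by
\eqref{eq:Sprime}, with $k$ replaced by $\widetilde k=k+\max(\xi,0)$.  By
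\eqref{eq:J}--\eqref{eq:rolle2}, it is enough to check that
$\{\widetilde k<0\}$ is an interval.  For $\xi>0$,
\[
  \widetilde k=M(u_+)+\xi\bigl(1+M(u_-)\bigr)\geq M(u_+).
\]

If $u_\infty\geq\varepsilon$, then $\widetilde k\geq0$ for $\xi\geq0$ and
$\widetilde k=k$ for $\xi\leq0$, so Lemma~\ref{lem:far} applies.

If $u_\infty<\varepsilon$, then $\widetilde k\geq0$ outside the interval
$I=\{u_+<-\varepsilon\}$.  At points of $I$ with $\xi\leq\xi_1$ we have
$\widetilde k=M(u_+)<0$.  At points of $I$ with $\xi\geq\xi_1$, if there
are any,
\[
  \widetilde k=r(u_+)+\xi r(u_-)-1.
\]
This expression is concave by \eqref{eq:geomean}.  By \eqref{eq:upm} its
derivative at $\xi=1$ is $r(u_\infty)>0$, so it is increasing.  Hence
$\{\widetilde k<0\}$ is an initial segment of $I$.
\end{proof}

\section{Final remarks}

\noindent
{\bf 1.} Theorem~\ref{thm:main} justifies part of the procedure of
\cite{Y15,Y17}.  To find the discord of an X state, one compares the two
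endpoints with at most one interior local minimum.  If $S''(0)>0$, there
is no such minimum and the discord is given by an endpoint.  The
corresponding local test at $\theta=0$ is not valid, as the proof of
Theorem~\ref{thm:sharp} shows.

\noindent
{\bf 2.} The states in which two extrema of $\widetilde S$ were observed in
\cite{Y18} satisfy the hypothesis of Proposition~\ref{prop:deficit}, so a
third extremum cannot occur for them.  We have not answered the question
of \cite{Y18} for $W\geq|\sqrt{ad}-\sqrt{bc}|$.  In that range $S$ is
convex while $\widetilde S-S$ is concave, and the zeros of $D$ are in
general nonreal, so our density on the real line is not available.

\end{document}
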